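# A short proof of Bazzi's almost-covering theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bazzi proved that a binary linear code of length $n$ and dual distance $d$, with $7\le d=o(n)$, covers almost all of the Hamming cube with radius $n/2-\Omega(\sqrt{dn\log(n/d)})$. We prove a stronger form of his nonasymptotic theorem using only Parseval's identity and one counting step. The proof extends to $(d-1)$-wise independent distributions and works for all odd $d\ge3$. It gives the optimal leading constant when $d=n^{o(1)}$.

## 1. Introduction

Write $|x|$ for the Hamming weight of $x$, and $\log$ for the natural logarithm. For $C\subseteq\mathbb F_2^n$ and $R\ge0$, let $p(C,R)$ be the fraction of points of $\mathbb F_2^n$ at distance greater than $R$ from every point of $C$. Let
$$v_m(R)=2^{-m}\sum_{0\le w\le R}\binom mw$$
be the relative volume of a ball of radius $R$ in $\mathbb F_2^m$. The *dual distance* of a linear code $C$ is the minimum distance of $C^\perp$.

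The main theorem of [2] is the following.

**Theorem A** (Bazzi [2, Theorem 1.6]). *Let $C\subsetneq\mathbb F_2^n$ be a linear code with dual distance at least $d$, where $d\ge7$ is odd. For every $R>0$,*
$$p(C,R)\le\frac{d}{v_{n+d}(R)}\left(e\log\frac{n+d}{d-1}\right)^{\frac{d-1}2}\left(\frac{d-1}{n+d}\right)^{\frac{d-5}4}.$$

Bazzi also proves this bound for the support of any $(d-1)$-wise independent distribution.

### Previous proofs

Bazzi appends $d$ free coordinates to $C$. He then applies Markov's inequality and his earlier theorem [1] that a random coset has a nearly binomial weight distribution. The difficulty lies in that earlier theorem. Its proof expands functions of the weight in the exponentials $e^{i\theta|x|}$, derives a mean-square identity, relaxes to a linear program, and bounds the dual program by Taylor approximation.

The simplest previous route that I know uses a theorem of Derksen, Ivanov, Lee and Viola [4], who generalized and simplified [1]. Suppose that a distribution $\mu$ on $\mathbb F_2^n$ makes every parity of size in $[1,k]\cup[n-k,n]$ unbiased. They show that, for every symmetric $f:\mathbb F_2^n\to[-1,1]$ and uniform $u$,
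$$\mathbb E_u\bigl|\mathbb E_{x\sim\mu}f(u+x)-\mathbb Ef\bigr|\le6\,(k/n)^{(k-1)/4}.\tag{1}$$
Together with Bazzi's padding and Markov's inequality, this implies Theorem A. Their results rest on estimates for Krawtchouk polynomials.

### What is new

**Theorem 1.** *Let $t\ge1$ be an integer, and let $C\subseteq\mathbb F_2^n$ be a linear code with dual distance at least $2t+1$. For every $R\ge0$,*
$$p(C,R)\le\frac1{\binom{n+t}{t}\,v_{n+t}(R)}.$$

This implies Theorem A for all values of the parameters. It raises the exponent $(d-5)/4$ to $(d-1)/2$, and it removes both the factor $d$ and the logarithmic factor.

The proof uses no Krawtchouk estimates, polynomial approximation, linear programming or tail bounds. It rests on one observation: after appending exactly $t$ free coordinates, the dual code occupies at most a $1/\binom{n+t}t$ fraction of *every* nonzero weight level. So we never need to know how the Fourier mass of a ball is distributed among the levels.

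Section 2 contains the entire proof of Theorems 1 and A. Section 3 extends it to distributions. Section 4 derives the asymptotic form and answers two questions from [2].

The individual tools are known. Appending free coordinates is Bazzi's idea [2], and the variance identity in (3) appears in [1]. Fourier-analytic covering arguments appear in [6], and Parseval's identity is combined with bounds on the dual weight distribution in [3]. The count is the classical packing bound for constant-weight codes (see [5, Chapter 17]). The contribution here is to match the amount of padding to that count.

## 2. The proof

The characters $\chi_z(x)=(-1)^{\langle z,x\rangle}$ form an orthonormal basis for the real functions on $\mathbb F_2^m$ under the uniform measure. The average of $\chi_z$ over a subspace $Q$ is $1$ if $z\in Q^\perp$ and $0$ otherwise.

**Proof of Theorem 1.** Put $m=n+t$ and $v=v_m(R)$. Let $f$ be the indicator function of the ball $\{x\in\mathbb F_2^m:|x|\le R\}$. Since $f$ is invariant under permutations of the coordinates, its Fourier expansion has the form $f=\sum_z a_{|z|}\chi_z$. Here $a_0=v$, and Parseval's identity gives
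$$\sum_{w=0}^m\binom mw a_w^2=v.\tag{2}$$

*Second moment.* Let $Q=C\times\mathbb F_2^t$, so that $Q^\perp=C^\perp\times\{0\}$. For $u\in\mathbb F_2^m$, set
$$g(u)=\mathbb E_{x\in Q}f(u+x)=\sum_{z\in Q^\perp}a_{|z|}\chi_z(u).$$
If the first $n$ coordinates of $u$ are at distance greater than $R$ from $C$, then $g(u)=0$. Let $A_w$ be the number of words of weight $w$ in $C^\perp$. By Parseval's identity,
$$p(C,R)\,v^2\le\mathbb E_u\,(g(u)-v)^2=\sum_{2t<w\le n}A_wa_w^2.\tag{3}$$

*Counting.* Fix $w$ with $2t<w\le n$. Choose a word of weight $w$ in $C^\perp$ and change $t$ of its ones to zeros. All $A_w\binom wt$ choices give different words of weight $w-t$, because distinct words of $C^\perp$ are more than $2t$ apart. Hence
$$A_w\le\frac{\binom n{w-t}}{\binom wt}=\frac{\binom mw}{\binom mt}.\tag{4}$$
The equality is the identity $\binom mw\binom wt=\binom mt\binom{m-t}{w-t}$, with $m-t=n$.

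Substituting (4) into (3) and using (2) gives $p(C,R)\,v^2\le v/\binom mt$. ∎

**Proof of Theorem A.** Write $d=2t+1$ and $b=\frac{n+d}{d-1}$. We have $\binom{n+t}t\ge\left(\frac{n+t}t\right)^t\ge b^t$. Also $v_{n+t}(R)\ge v_{n+d}(R)$, since appending coordinates cannot decrease a weight. So Theorem 1 gives
$$p(C,R)\le\frac{b^{-(d-1)/2}}{v_{n+d}(R)}.$$
Since $C^\perp\ne\{0\}$, we have $n\ge 2t$. Thus $b>2$ and $e\log b>1$, and therefore
$$b^{-(d-1)/2}\le d\,(e\log b)^{(d-1)/2}\,b^{-(d-5)/4}.\qquad∎$$

## 3. Distributions

A distribution $\mu$ on $\mathbb F_2^n$ is *$k$-wise independent*, where $k\le n$, if every $k$ coordinates are jointly uniform. Equivalently, $\beta(z):=\mathbb E_\mu\chi_z$ vanishes for $1\le|z|\le k$.

**Theorem 2.** *The bound of Theorem 1 holds when $C$ is the support of a $2t$-wise independent distribution $\mu$ on $\mathbb F_2^n$.*

**Proof.** In the definition of $g$, let $x$ be a sample from $\mu$ followed by $t$ independent uniform bits. Then $g=\sum_{z\in\mathbb F_2^n}\beta(z)a_{|z|}\chi_{(z,0)}$. So (3) holds with $A_w=\sum_{|z|=w}\beta(z)^2$, and only (4) needs a new justification.

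The characters $\chi_s$ with $|s|=t$ are orthonormal in $L^2(\mu)$, because $\mathbb E_\mu\chi_s\chi_{s'}=\beta(s+s')$ and $|s+s'|\le2t$. (This is the fact behind Rao's bound [7].) For any $y\in\mathbb F_2^n$, Bessel's inequality applied to the unit vector $\chi_y$ gives
$$\sum_{|s|=t}\beta(y+s)^2\le1.\tag{5}$$
Sum this over all $y$ of weight $w-t$. Each $z$ of weight $w$ occurs $\binom wt$ times as $y+s$, and the other terms are nonnegative. Hence $A_w\binom wt\le\binom n{w-t}$, which is (4). ∎

The comparison at the end of Section 2 used only $n\ge2t$. It therefore gives Bazzi's theorem for distributions as well.

**Remark.** The same count proves (1) for $2\le k<n$, without the factor $6$. Put $t=\lfloor k/2\rfloor$. Under the hypothesis of (1), the only nonzero levels that contribute have $k<w<n-k$. Summing (5) over $|y|=w-t$, and separately over $|y|=w+t$, gives
$$\frac{A_w}{\binom nw}\le\min\left\{\binom{n-w+t}t^{-1},\binom{w+t}t^{-1}\right\}\le\left(\frac{2t}n\right)^t.$$
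For a symmetric $f=\sum_za_{|z|}\chi_z$ with $|f|\le1$, the variance of $\mathbb E_{x\sim\mu}f(u+x)$ is then $\sum_{w\ge1}A_wa_w^2\le(2t/n)^t$. By Cauchy–Schwarz, the left side of (1) is at most $(2t/n)^{t/2}\le(k/n)^{(k-1)/4}$.

## 4. The asymptotic form

Let $n\to\infty$, and let $t=t(n)$ be an integer with $1\le t=o(n)$. For a fixed $c>0$, put
$$L=t\log\frac nt,\qquad R_c=\frac n2-\sqrt{\frac{c\,nL}2}.$$
Note that $L\to\infty$ and $L=o(n)$.

**Corollary 3.**

(a) *If $c<1$, then the support $C$ of every $2t$-wise independent distribution satisfies*
$$p(C,R_c)\le e^{-(1-c-o(1))L}=o(1).$$
*In particular, this holds for every linear code with dual distance at least $2t+1$.*

(b) *If $c>1$ and $t=n^{o(1)}$, then there are linear codes $C$ with dual distance at least $2t+1$ and $p(C,R_c)=1-o(1)$.*

**Proof.** (a) Put $m=n+t$ and write $R_c=m/2-\Delta$. Then
$$\Delta=\sqrt{cnL/2}+t/2=(1+o(1))\sqrt{cnL/2},$$
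so $\Delta/\sqrt m\to\infty$ and $\Delta=o(m)$. For integers $j=m/2-s$ with $0\le s\le m/4$, Stirling's formula gives
$$2^{-m}\binom mj=\Theta(m^{-1/2})\exp\left(-\frac{2s^2}m+O\!\left(\frac{s^4}{m^3}\right)\right).$$
At least $\lfloor\sqrt m\rfloor$ integers $j$ have $\Delta\le s\le\Delta+\sqrt m$. Summing over them gives
$$v_m(R_c)\ge e^{-(2+o(1))\Delta^2/m}=e^{-(c+o(1))L}.$$
Since $\binom mt\ge(n/t)^t=e^L$, the claim follows from Theorem 2.

(b) Let $r=\lceil\log_2(n+1)\rceil$. The binary BCH code of length $2^r-1$ and designed distance $2t+1$ has minimum distance at least $2t+1$ and codimension at most $rt$ [5]. Shortening it to length $n$ preserves both properties. Let $C$ be the dual of the shortened code. Then $|C|\le(2n)^t=e^{(1+o(1))L}$, because $t=n^{o(1)}$.

Hoeffding's inequality states that $v_n(n/2-s)\le e^{-2s^2/n}$ for $s\ge0$. So the covered fraction is at most
$$|C|\,v_n(R_c)\le e^{(1-c+o(1))L}=o(1).\qquad∎$$

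**Bazzi's asymptotic bound.** For $7\le d=2t+1=o(n)$ and large $n$, Corollary 1.7 of [2] states that
$$p\left(C,\ \frac n2-\sqrt{\tfrac1{13}(d-5)\,n\log\tfrac n{d-1}}\right)\le\left(\frac{d-1}n\right)^{\frac{d-5}{13}}.$$
This radius is at least $R_{4/13}$. By Corollary 3(a), the left side is at most $e^{-(9/13-o(1))L}$. The right side is at least $e^{-2L/13}$. The bound follows, for both codes and distributions.

**Two questions from [2, Section 6].** For large $d$, Bazzi compares his guarantee on $n/2-R$ with the benchmark $\sqrt{(dn/2)\log(n/d)}$ given by random linear codes. He loses a factor of $\sqrt{13/2}$, notes that his method can reach $2+\epsilon$, and asks whether one can go below $2$. Corollary 3(a) gives $\sqrt2+\epsilon$ for large $d$. Part (b) shows that $\sqrt2$ is the best possible factor when $d=n^{o(1)}$.

He also asks whether the assumption $d\ge7$ can be relaxed. Corollary 3(a) applies from $d=3$. The result cannot extend to $d=2$: the repetition code has dual distance $2$ and only two words, so it covers an $o(1)$ fraction of the cube at any radius $n/2-\omega(\sqrt n)$.
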